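\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}
\title{Optimal decay of tight frames of Wannier functions in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be an isolated group of $m$ spectral bands of a periodic self-adjoint elliptic operator in $\RR^n$. For every $n$ and every $l\geq m$ we find the best possible decay of $l$ Wannier functions whose lattice shifts form a $1$-tight frame in the spectral subspace of $S$. Let $d$ be the dimension of the first skeleton of the Brillouin torus over which the Bloch bundle does not embed into the trivial bundle of rank $l$. If $d$ is finite, the decay $O(|x|^{-(n+d)/2})$ is attained, and $o(|x|^{-(n+d)/2})$ is impossible even for non-tight frames. If there is no such skeleton, the functions can be chosen with the exponential decay rate of the spectral projector, in all directions at once. In particular, $m+p$ functions always achieve the decay $|x|^{-n/2-p-1}$, and in general no better one as long as $p<\lfloor n/2\rfloor$. The sharp power law was previously known for $l=m$ and $n\le3$. We also find the critical Fourier decay exponent for frames of a complex vector bundle over any closed manifold, which was asked for by Becker, Tao and Yang.
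\end{abstract}

\section{Introduction}

Wannier functions provide localized generators for the spectral subspace $H_S$ of an isolated group $S$ of $m$ bands of a periodic operator. An orthonormal basis of $H_S$ made of the shifts of $m$ exponentially decaying functions exists exactly when the Bloch bundle $\Lambda_S$ is trivial \cite{Th,Ne,Pa}. When it is not, one has to use more functions or accept slower decay.

The first option was introduced by Kuchment \cite[Theorem 5.7]{Ku}. He proved that the shifts of $l$ exponentially decaying functions can form a $1$-tight frame as soon as $\Lambda_S$ embeds into a trivial bundle of rank $l$, and that some $l\le 2^nm$ will do. Auckly and Kuchment \cite{AK} obtained $l=m+1$ for $n\le3$ and stated $l=m+2$ for $n=4$; a constructive proof for $n\le 3$ is in \cite{CMM}. Standard bundle theory gives $l\le m+\lfloor n/2\rfloor$ in general, as used in \cite{CHP}.

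The second option has been settled for $l=m$ and $n\le3$. Monaco, Panati, Pisante and Teufel \cite{MPPT} showed that for a non-trivial bundle all moments of order less than two can be made finite, while the second one cannot. The optimal pointwise rate is $|x|^{-2}$ for $n=2$ \cite{LDLK,BTY1}. For $n=3$ it is $|x|^{-5/2}$, as was recently proved by Becker, Tao and Yang \cite{BTY2}.

In this text we determine the optimal decay for all $n$ and all $l$. After a linear change of variables the lattice of periods is $\ZZ^n$, with fundamental domain $\W=[0,1)^n$, and the Brillouin torus is $\T=\RR^n/2\pi\ZZ^n$.

\begin{definition}\label{D:main}\indent
\begin{itemize}
\item Functions $w_1,\dots,w_l\in H_S$ \textbf{generate a frame} with bounds $0<A\le B$ if
$$A\|f\|^2\le\sum_{j,\g}|(f,w_j(\cdot-\g))|^2\le B\|f\|^2,\qquad f\in H_S .$$
The frame is \textbf{$1$-tight} if $A=B=1$. Decay is measured by
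$$|w|_\g=\Big(\sum_j\|w_j\|^2_{L^2(\W+\g)}\Big)^{1/2},\qquad \g\in\ZZ^n.$$
\item The \textbf{skeleton} $X_j\subset\T$ is the set of points with at most $j$ non-zero coordinates. The \textbf{obstruction dimension} $d_l$ is the least $j$ such that $\Lambda_S|_{X_j}$ is not isomorphic to a sub-bundle of $X_j\times\CC^l$. If there is no such $j$, then $d_l=\infty$.
\item $P_\g$ is the block of the spectral projector onto $H_S$ that acts from $L^2(\W)$ to $L^2(\W+\g)$. Its \textbf{decay domain} $D$ is the interior of the set $\{y\in\RR^n:\sum_\g\|P_\g\|e^{y\cdot\g}<\infty\}$.
\end{itemize}
\end{definition}

We write $\br{\g}=(1+|\g|^2)^{1/2}$. The main result is the following.

\begin{theorem}\label{T:main}
Let $L$ be a self-adjoint elliptic periodic operator in $\RR^n$, $n\ge1$, and let $S$ be a union of $m$ of its bands, separated by gaps from the rest of the spectrum. Let $l\ge m$ and $d=d_l$.
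\begin{enumerate}
\item If $d<\infty$, there are $l$ functions that generate a $1$-tight frame in $H_S$ and satisfy
\begin{equation}\label{E:upper}
|w|_\g\le C\br{\g}^{-(n+d)/2}.
\end{equation}
Any $l$ functions that generate a frame in $H_S$ with bounds $A,B$ satisfy, for all large $R$ and with $c_n>0$ depending only on $n$,
\begin{equation}\label{E:lower}
\sum_{|\g|>R}|w|_\g^2\ \ge\ c_nA\,(A/B)^{d/2}R^{-d}.
\end{equation}
\item If $d=\infty$, there are $l$ functions that generate a $1$-tight frame in $H_S$ and satisfy
\begin{equation}\label{E:exp}
\sum_\g|w|_\g\, e^{y\cdot\g}<\infty\quad\text{for all }y\in D .
\end{equation}
No $1$-tight frame, with any finite number of generators, satisfies this on a larger open set symmetric about the origin.
\item One always has $d_l\ge2(l-m+1)$, so the second case holds for $l\ge m+\lfloor n/2\rfloor$. For all $n$ and $m$ there are bundles with $d_l=2(l-m+1)$ for all $m\le l<m+\lfloor n/2\rfloor$.
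\end{enumerate}
\end{theorem}

By (\ref{E:lower}), the bound (\ref{E:upper}) cannot be improved to $o(|\g|^{-(n+d)/2})$, and the moment $\sum|\g|^s|w|_\g^2$ can be made finite if and only if $s<d$. For $l=m$ a $1$-tight frame is an orthonormal basis, and the cases $d=2$, $n=2,3$ give the rates quoted above (see also Remark \ref{R:BTY}). For an example in dimension four, take a bundle with $c_1\ne0$ and $c_1^2\ne c_2$. The optimal decay is then $|x|^{-3}$ with $m$ functions, $|x|^{-4}$ with $m+1$, and exponential with $m+2$.

The first statement is the principal novelty. The rate in the second one is known for $n=1$ \cite{CNN}. For domains $D$ that are boxes it is asserted in a closing remark of \cite{AK}. The argument referred to there uses the orthonormalization of \cite{Ku}, in which the domain of analyticity is allowed to shrink. We give a proof that avoids this loss, and we also obtain the endpoint (Corollary \ref{C:end}). The third statement is standard topology.

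Section \ref{S:notions} recalls the Floquet--Bloch reduction, and Section \ref{S:d} computes $d_l$. Sections \ref{S:power} and \ref{S:exp} prove the first and second statements of Theorem \ref{T:main}. Section \ref{S:man} treats general base manifolds.

\section{Main notions and preliminary results}\label{S:notions}

Let $H=L^2(\W)$. For a function $F$ on $\T$ we write $F(k)=\sum_\g F_\g e^{-ik\cdot\g}$. The \textbf{Bloch--Floquet transform} $\hat f(k)=\sum_\g f(\cdot+\g)e^{-ik\cdot\g}$ is unitary from $L^2(\RR^n)$ onto $L^2(\T,H)$, where $\T$ has the normalized measure $d'k$. It turns the spectral projector of $S$ into multiplication by a real-analytic family $P(k)=\sum P_\g e^{-ik\cdot\g}$ of orthogonal projectors of rank $m$ in $H$. Their ranges form the bundle $\Lambda_S$ (see \cite{Ku}). Nothing else about $L$ will be used.

To $w_1,\dots,w_l\in H_S$ we associate the operators $\Phi(k):\CC^l\to H$ with columns $\hat w_j(k)$. Then $|w|_\g$ is the Hilbert--Schmidt norm of $\Phi_\g$. By Parseval's identity,
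$$\sum_{j,\g}|(f,w_j(\cdot-\g))|^2=\int_\T\|\Phi(k)^*\hat f(k)\|^2\,d'k .$$
So the frame inequalities mean that $AP\le\Phi\Phi^*\le BP$ almost everywhere. The $1$-tight frames correspond exactly to the measurable solutions of
\begin{equation}\label{E:tight}
\Phi(k)\Phi(k)^*=P(k).
\end{equation}

If $G(k):\CC^l\to H$ is close to a solution of (\ref{E:tight}), then
\begin{equation}\label{E:norm}
\mathcal N(G)=(PGG^*P+1-P)^{-1/2}PG
\end{equation}
is an exact solution.

\begin{lemma}\label{L:local}
Let $X\subset\T$ be compact. If $\Lambda_S|_X$ embeds into $X\times\CC^l$, then (\ref{E:tight}) has a real-analytic solution in a neighborhood of $X$.
\end{lemma}
\begin{proof}
The embedding can be taken isometric, and then its adjoint is a continuous solution on $X$. Approximate it uniformly by a trigonometric polynomial $G$ and take $\mathcal N(G)$.
\end{proof}

We also use Kato's \textbf{parallel transport} \cite[II.4.2]{Ka}. If $Q(s)$ is a smooth path of orthogonal projectors, the solution of $U'=[Q',Q]U$, $U(0)=1$, is unitary and satisfies $U(s)Q(0)U(s)^*=Q(s)$. It depends smoothly on parameters.

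\section{The obstruction dimension}\label{S:d}

We need the following facts about complex bundles over a finite CW complex $X$ (see \cite{Hu}).
\begin{itemize}
\item If $\dim X\le 2r+1$, a bundle of rank greater than $r$ is the sum of a bundle of rank $r$ and a trivial one.
\item If $\dim X\le2r$, a bundle of rank $r$ has a nowhere vanishing section if and only if $c_r=0$, and a stably trivial bundle of rank at least $r$ is trivial.
\end{itemize}
The restriction $H^i(\T;\ZZ)\to H^i(X_j;\ZZ)$ is an isomorphism for $i\le j$. Define the Segre classes $s_i\in H^{2i}(\T;\ZZ)$ by $\sum s_i=c(\Lambda_S)^{-1}$. Thus $s_1=-c_1$ and $s_2=c_1^2-c_2$.

\begin{proposition}\label{P:d}
Let $p=l-m$.
\begin{enumerate}
\item $d_l\ge2p+2$, with equality if and only if $s_{p+1}\ne0$.
\item If $n\le2m$, then $d_m=2\min\{i\ge1:c_i\ne0\}$, where $\min\emptyset=\infty$.
\item Let $m=1$, and let the skew-symmetric matrix of Chern numbers have rank $2r$. Then $d_l=2l$ for $l\le r$ and $d_l=\infty$ for $l>r$.
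\end{enumerate}
\end{proposition}
\begin{proof}
1. Choose $E$ of large rank with $\Lambda_S\oplus E$ trivial, so that $c_i(E)=s_i$. Over $X_{2p+1}$ the bundle $E$ is the sum of a bundle $E'$ of rank $p$ and a trivial one. If $s_{p+1}=0$, the same holds over $X_{2p+2}$. In both cases $\Lambda_S\oplus E'$ is stably trivial of rank $l\ge p+1$, hence trivial. Conversely, an embedding over $X_{2p+2}$ has a complement of rank $p$, which forces $s_{p+1}=0$.

2. If $c_i\ne0$, the bundle is non-trivial over $X_{2i}$. Suppose that all Chern classes vanish on $X_j$. The cohomology of $X_j$ has no torsion, so the Chern character is injective on $K^0(X_j)$. Hence the bundle is stably trivial over $X_j$, and it is trivial there because $\dim X_j\le 2m$.

3. Here $s_i=(-c_1)^i$, which is non-zero exactly for $i\le r$. This gives the claim for $l\le r$. In a suitable basis of the lattice, $c_1$ involves only $2r$ coordinates. So $\Lambda_S$ is pulled back from a line bundle over a $2r$-dimensional torus, and the latter embeds into the trivial bundle of rank $r+1$ by statement 1.
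\end{proof}

Adding a trivial bundle of rank $m-1$ to a line bundle with $r=\lfloor n/2\rfloor$ does not change the classes $s_i$. This proves the third statement of Theorem \ref{T:main}.

Every bundle over $\T$ occurs as the Bloch bundle of a periodic difference operator. Indeed, write it as the range of a continuous orthogonal matrix projector $\Pi(k)$, take as the symbol a Hermitian trigonometric polynomial within $1/2$ of $1-2\Pi$, and let $S$ be the negative spectrum.

\begin{remark}\label{R:five}
By Proposition \ref{P:d}, the Chern classes determine all $d_l$ when $n\le4$. This fails for $n=5$. Take the bundle of rank two over $S^5$ whose clutching map is the generator $\eta$ of $\pi_4(SU(2))=\pi_4(S^3)=\ZZ/2$, and pull it back by $\T\to\T/X_4=S^5$. The result is trivial over $X_4$ and has no non-zero Chern classes. If it were trivial over $\T$, then $\eta$ would factor up to homotopy through the attaching map $S^4\to X_4$ of the top cell. The suspension of this attaching map is null-homotopic, because the suspension of a torus splits into a wedge of spheres. The suspension of $\eta$ is not null-homotopic. Thus $d_2=5$, and the optimal decay of an orthonormal Wannier basis is $|x|^{-5}$.
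\end{remark}

\section{The obstructed case: power decay}\label{S:power}

In this section $d=d_l<\infty$, so that $2\le d\le n$. Testing a map on generic translates of a skeleton, and retracting from a dual skeleton, are familiar tools in the theory of Sobolev maps (see \cite{HL}). Parallel transport was used to build singular Bloch frames in \cite{MPPT}.

\subsection{The lower bound}\label{SS:lower}

Let $AP\le\Phi\Phi^*\le BP$ almost everywhere. Fix $\varphi\in C_c^\infty(\RR^n)$ with $0\le\varphi\le1$ and $\varphi=1$ on the unit ball, and put
$$\Phi^R(k)=\sum_\g\varphi(\g/R)\Phi_\g e^{-ik\cdot\g}.$$
This is the convolution of $\Phi$ with a smooth kernel of scale $1/R$, and $\|\Phi\|\le\sqrt B$. Hence, with $C$ depending only on $n$,
\begin{equation}\label{E:lowpass}
\|\nabla\Phi^R\|\le C\sqrt B\,R,\qquad \int_\T\|\Phi-\Phi^R\|^2d'k\le\sum_{|\g|>R}|w|_\g^2 .
\end{equation}

Let $y\in\T$. Translations are homotopic to the identity, so $\Lambda_S$ does not embed into the trivial bundle of rank $l$ over $y+X_d$. In particular, $(\Phi^R)^*$ is not such an embedding. So there are $k_0\in y+X_d$ and a unit vector $v\in\Ran P(k_0)$ with $\Phi^R(k_0)^*v=0$.

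Put $r=c(A/B)^{1/2}R^{-1}$, with $c>0$ small depending on $n$. If $R$ is large (independently of $y$) and $|k-k_0|\le r$, then $\|\Phi^R(k)^*v\|\le\sqrt A/4$ and $\|P(k)v\|\ge1/2$. If the frame inequality holds at such a point $k$, then $\|\Phi(k)^*v\|\ge\sqrt A/2$, and so $\|\Phi(k)-\Phi^R(k)\|\ge\sqrt A/4$.

For almost every $y$, the frame inequality holds almost everywhere on $y+X_d$. Since $X_d$ is a union of $d$-dimensional tori, we get for these $y$
$$\int_{X_d}\|(\Phi-\Phi^R)(y+x)\|^2\,dx\ge c'A\,r^d .$$
Averaging over $y$ and using (\ref{E:lowpass}) proves (\ref{E:lower}).

\subsection{A frame with singularities of codimension $d$}

Let $\Sigma\subset\T$ be the set of points with at least $d$ coordinates equal to $\pi$. It is a finite union of flat tori of dimension $\nu=n-d$. Put $\rho(k)=\operatorname{dist}(k,\Sigma)$.

Take a Whitney decomposition of $\T\setminus\Sigma$ \cite[Ch.~VI]{St}. It consists of dyadic cubes $Q$, with sides $t_Q$ of the form $2\pi2^{-j}$. On the slightly enlarged cube $Q^*$ the function $\rho$ is comparable to $t_Q$, and each $Q^*$ meets fewer than $N_0$ of the others. Choose $\chi_Q\in C_c^\infty(Q^*)$ with
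$$0\le\chi_Q\le1,\qquad \chi_Q=1\text{ on }Q,\qquad|\partial^\alpha\chi_Q|\le C_\alpha t_Q^{-|\alpha|}.$$

\begin{lemma}\label{L:model}
Equation (\ref{E:tight}) has a smooth solution $\Phi_0$ on $\T\setminus\Sigma$ such that $\|\partial^\alpha\Phi_0\|\le C_\alpha\rho^{-|\alpha|}$ for all $\alpha$.
\end{lemma}
\begin{proof}
The function $r=c\sum t_Q\chi_Q$ is comparable to $\rho$ and satisfies $|\partial^\alpha r|\le C_\alpha\rho^{1-|\alpha|}$. Choose $c$ so small that $r\le\rho/(2\sqrt n)$. Then $r\le\pi/2$, and at most $d-1$ of the coordinates $k_i\in[0,2\pi]$ satisfy $|k_i-\pi|<r(k)$.

Let $\psi$ be a smooth function equal to $0$ on $(-\infty,-1]$ and to $2\pi$ on $[1,\infty)$. Put
$$u_i(k)=\psi\Big(\frac{k_i-\pi}{r(k)}\Big)-k_i .$$
Near $k_i=0$ this equals $-k_i$, and near $k_i=2\pi$ it equals $2\pi-k_i$. So $u=(u_1,\dots,u_n)$ is a smooth bounded map $\T\setminus\Sigma\to\RR^n$. It satisfies $|\partial^\alpha u|\le C_\alpha\rho^{-|\alpha|}$ and $k+u(k)\in X_{d-1}$.

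By the definition of $d$ and Lemma \ref{L:local}, there is a smooth solution $F$ of (\ref{E:tight}) near $X_{d-1}$. Let $U(k,u)$ be the parallel transport along the segment from $k+u$ to $k$. It is a smooth function on $\T\times\RR^n$. Then $\Phi_0(k)=U(k,u(k))F(k+u(k))$ is a solution, and the chain rule gives the bounds.
\end{proof}

Since $\Sigma$ is flat, one can expect no more than $|\g|^{-d}$ from the Fourier coefficients of $\Phi_0$. We gain the missing factor $|\g|^{-\nu/2}$ by multiplying $\Phi_0$ by a scalar phase, which preserves (\ref{E:tight}). A phase correction also appears in \cite{BTY2}, where it is tailored to a helical singular curve in dimension three. Ours is of a different kind: it carries one free sign for each Whitney cube.

\subsection{Choosing signs}

Random signs would lose a logarithm. To avoid this we use Spencer's discrepancy method \cite{Sp}, in the following form due to Lovett and Meka \cite[Theorem 4]{LM}.

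\emph{Let $v_\lambda\in\RR^M$, $x_0\in[-1,1]^M$ and $c_\lambda\ge0$, with $\sum_\lambda e^{-c_\lambda^2/16}\le M/16$. Then there is $x\in[-1,1]^M$ with at least $M/2$ coordinates equal to $\pm1$ and with $|(x-x_0)\cdot v_\lambda|\le c_\lambda\|v_\lambda\|_2$ for all $\lambda$.}

In \cite{LM} the family $v_\lambda$ is finite, and the coordinates are within an arbitrary $\delta>0$ of $\pm1$. The version above, for countable families, follows by compactness of the cube.

\begin{lemma}\label{L:spencer}
Let $v_\lambda\in[-1,1]^M$ be a countable family, and let $p_\lambda\in(0,1]$ satisfy $\sum p_\lambda\le M$. Then there is $\ve\in\{\pm1\}^M$ such that $|\ve\cdot v_\lambda|\le C\sqrt{M\log(e/p_\lambda)}$ for all $\lambda$, with an absolute constant $C$.
\end{lemma}
\begin{proof}
Start from $x=0$ and apply the quoted theorem repeatedly to the coordinates that are not yet $\pm1$. At step $i\ge0$ there are $M_i\le2^{-i}M$ of them, and we take $c_\lambda^2=16\log\big(16M/(M_ip_\lambda)\big)$. The function $s\mapsto s\log(16M/(sp_\lambda))$ increases on $(0,M]$. So at this step $x\cdot v_\lambda$ changes by at most $4\sqrt{2^{-i}M\log(2^{i+4}/p_\lambda)}$. Summing over $i$ gives the claim.
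\end{proof}

We write $\eta=(\eta',\eta'')\in\RR^\nu\times\RR^d$ and $\tilde f(\eta)=\int f(x)e^{ix\cdot\eta}dx$.

\begin{lemma}\label{L:scale}
Let $J\ge1$ be an integer and $t=2\pi/J$. For $q\in\{0,\dots,J-1\}^\nu$, let $f_q:\RR^n\to\CC^N$ be smooth functions supported in $|x|\le R_0$, with derivatives of order at most $n+2$ bounded by $C_0$. Then there are signs $\ve_q$ such that $G(\eta)=\sum_q\ve_qe^{iq\cdot\eta'}\tilde f_q(\eta)$ satisfies
$$|G(\eta)|\le CJ^{\nu/2}\br{\eta}^{-n-1},\qquad\eta\in t\ZZ^\nu\times\RR^d .$$
The constant $C$ depends only on $n,N,R_0,C_0$.
\end{lemma}
\begin{proof}
Let $b=\pi/(2R_0)$ and $\mathcal L=t\ZZ^\nu\times b\ZZ^d$. We have
$$|\tilde f_q(\eta)|\le C_1\br{\eta}^{-n-2},\qquad\sum_{\lambda\in\mathcal L}\br{\lambda}^{-n-1}\le CJ^\nu .$$
Apply Lemma \ref{L:spencer} with $M=J^\nu$ to the real and imaginary parts of the $N$ components of
$$\big(C_1^{-1}\br{\lambda}^{n+2}e^{iq\cdot\lambda'}\tilde f_q(\lambda)\big)_q,\qquad\lambda\in\mathcal L,$$
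with weights $p_\lambda=c\br{\lambda}^{-n-1}$ and $c$ small. The extra power of $\br\lambda$ absorbs $\sqrt{\log(e/p_\lambda)}$. So the estimate holds on $\mathcal L$.

For fixed $\eta'$, the function $G(\eta',\cdot)$ is the Fourier transform of a smooth function on $\RR^d$ supported in $|x''|\le R_0$. That function equals its $4R_0\ZZ^d$-periodization times a fixed smooth cutoff. Expanding the periodization in a Fourier series gives
$$G(\eta',\eta'')=\sum_{\mu\in b\ZZ^d}G(\eta',\mu)\,\kappa(\eta''-\mu)$$
with a fixed Schwartz function $\kappa$. Since $\br{\eta}\le2\br{(\eta',\mu)}\br{\eta''-\mu}$, the estimate extends to all $\eta''$.
\end{proof}

\subsection{The phase and the upper bound}

\begin{proposition}\label{P:phase}
Let $f:\T\setminus\Sigma\to\CC^N$ be smooth, with $|\partial^\alpha f|\le C_\alpha\rho^{-|\alpha|}$ for all $\alpha$. Then there is a smooth real function $\theta$ on $\T\setminus\Sigma$ such that $|(e^{i\theta}f)_\g|\le C\br{\g}^{-(n+d)/2}$.
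\end{proposition}
\begin{proof}
Divide the Whitney cubes into classes $\mathcal Q_1,\dots,\mathcal Q_{N_0}$ so that the $Q^*$ within each class are disjoint. For signs $\ve_Q$ to be chosen, put
$$\theta_j=\frac\pi2\sum_{Q\in\mathcal Q_j}\ve_Q\chi_Q,\qquad\theta=\sum_j\theta_j .$$
The supports within a class are disjoint. Therefore $\cos\theta_j$ does not depend on the signs, and
$$e^{i\theta_j}-\cos\theta_j=i\sum_{Q\in\mathcal Q_j}\ve_Q\sin(\pi\chi_Q/2).$$
Every point outside $\Sigma$ lies in some cube $Q$, where $\chi_Q=1$. Hence $\prod_j\cos\theta_j=0$. Writing $\prod e^{i\theta_j}-\prod\cos\theta_j$ as a telescoping sum, we obtain
\begin{equation}\label{E:tele}
e^{i\theta}f=\sum_{j=1}^{N_0}\sum_{Q\in\mathcal Q_j}\ve_QF_Q,\qquad
F_Q=i\sin\Big(\frac{\pi\chi_Q}2\Big)\prod_{h<j}e^{i\theta_h}\prod_{h>j}\cos\theta_h\cdot f .
\end{equation}
The series converges absolutely in $L^1$. Each $F_Q$ is supported in $Q^*$ and satisfies $|\partial^\alpha F_Q|\le C_\alpha t_Q^{-|\alpha|}$, uniformly in the signs. Moreover, for $Q\in\mathcal Q_j$ it depends only on the signs in the classes $h<j$. So we can choose the signs one class at a time, and at each stage the problem is linear.

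Fix $j$, with the signs in the earlier classes already chosen, and fix a side length $t=2\pi/J$. Each cube of side $t$ lies within $Ct$ of one of the tori that make up $\Sigma$. After a permutation of the coordinates, the cube therefore lies within $Ct$ of a point
$$k^0+(tq,0),\qquad k^0=(0,\dots,0,\pi,\dots,\pi),\quad q\in\{0,\dots,J-1\}^\nu .$$
Each such point serves a bounded number of cubes of side $t$. So the cubes of $\mathcal Q_j$ with side $t$ split into a bounded number of groups, in each of which the torus is the same and the indices $q$ are distinct.

In one group, lift $F_Q$ to a compactly supported function on $\RR^n$ and put $f_q(x)=F_Q(k^0+(tq,0)+tx)$. Put $f_q=0$ for unused $q$. These functions satisfy the assumptions of Lemma \ref{L:scale} with uniform constants, and we take the signs given by that lemma. The $\g$-th Fourier coefficient of the sum of $\ve_QF_Q$ over the group is $(2\pi)^{-n}t^ne^{ik^0\cdot\g}G(t\g)$. Its norm is at most
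$$Ct^{n-\nu/2}\br{t\g}^{-n-1}=Ct^{(n+d)/2}\br{t\g}^{-n-1}.$$
Since $0<(n+d)/2<n+1$, the sum of these bounds over all dyadic $t$ is at most $C\br{\g}^{-(n+d)/2}$. There are only finitely many classes, so the proof is complete.
\end{proof}

We can now prove (\ref{E:upper}). Multiplying smooth local orthonormal bases of $\Lambda_S$ by functions whose squares form a partition of unity, we get a smooth family $\Psi(k):\CC^{N'}\to H$ with $\Psi\Psi^*=P$ on $\T$, for some $N'$. Apply Proposition \ref{P:phase} to the matrix function $f=\Psi^*\Phi_0$. Then
$$\Phi=e^{i\theta}\Phi_0=\Psi\cdot e^{i\theta}f$$
solves (\ref{E:tight}) almost everywhere. The coefficients of $\Psi$ decay faster than any power, so $\|\Phi_\g\|\le C\br{\g}^{-(n+d)/2}$. This proves the first statement of Theorem \ref{T:main}.

\begin{remark}\label{R:BTY}
The two additional features of the theorem of \cite{BTY2} also extend to all $n$ and $l$.

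(a) Suppose that $P(k)$ is smooth as a map into the bounded operators from $H$ to $L^\infty(\W)$, as it is for elliptic operators with smooth coefficients. Then the identity $\Phi=P\Phi$ turns (\ref{E:upper}) into the pointwise bound $|w_j(x)|\le C\br{x}^{-(n+d)/2}$.

(b) If $m>r=\lfloor n/2\rfloor$, then $m-r$ of the functions in (\ref{E:upper}) can be taken exponentially decaying. Indeed, $\Lambda_S$ has $m-r$ continuous orthonormal sections. By approximation, projection and orthonormalization we can make them real-analytic. Let $\Lambda'$ be their orthogonal complement in $\Lambda_S$. Over $X_{d-1}$ there is a bundle $E$ of rank $l-m$ with $\Lambda_S\oplus E$ trivial. Then $\Lambda'\oplus E$ is stably trivial of rank at least $r$, and it is trivial because $d-1\le2r$. The construction above used only the existence of an embedding over $X_{d-1}$. So it applies to $\Lambda'$ and supplies the remaining $l-m+r$ functions.
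\end{remark}

\section{The unobstructed case: exponential decay}\label{S:exp}

For $K\subset\RR^n$ put $\T_K=\T+iK$. For an operator function $F$ put $F^\#(k)=F(\bar k)^*$, so that $(F^\#)_\g=(F_{-\g})^*$. The set $D$ is convex, symmetric and contains $0$. The function $P$ is holomorphic in $\T_D$ and satisfies $P^2=P=P^\#$ there.

If $\Phi$ solves (\ref{E:tight}), then $P_\g=\sum_\beta\Phi_{\g+\beta}\Phi_\beta^*$. So convergence of the series in (\ref{E:exp}) at $y$ and $-y$ implies $\sum\|P_\g\|e^{y\cdot\g}<\infty$. This proves the optimality claim in the second statement of Theorem \ref{T:main}.

Now let $d_l=\infty$. By the Cauchy estimates, it remains to find a solution of (\ref{E:tight}) that extends holomorphically to $\T_D$. The equation involves the antiholomorphic map $k\mapsto\bar k$, so the usual Oka principle does not apply to it directly. We first solve the problem with $\Phi$ and $\Phi^\#$ treated as independent unknowns. We then restore the relation between them by a Hermitian version of Cartan's splitting lemma.

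We use the following form of the Oka--Grauert principle \cite[Theorem 5.4.4 and Proposition 5.6.1]{Fo}. \emph{Let $Z$ be a holomorphic fiber bundle over a Stein manifold, whose fiber is a complex homogeneous space. A continuous section of $Z$ that is holomorphic near a holomorphically convex compact set can be approximated uniformly on that set by global holomorphic sections.}

For a compact convex set $K$, let $\omega_K(\g)=\max_{y\in K}e^{y\cdot\g}$. Let $\mathcal A(K)$ be the Banach algebra of $l\times l$ matrix series with the norm $\|F\|_K=\sum\|F_\g\|\,\omega_K(\g)$. Its elements are continuous on $\T_K$ and holomorphic in the interior. By the Cauchy estimates, $\|F\|_K$ is bounded by a constant times the supremum of a holomorphic $F$ over any fixed neighborhood of $\T_K$.

In the next two lemmas $K'$ is a compact convex symmetric set, $v\in\RR^n$, $c>0$, and
$$K_+=K'\cap\{v\cdot y\ge-c\},\qquad K_-=-K_+,\qquad K=K_+\cap K_- .$$

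\begin{lemma}\label{L:split}
Let $g=g^\#\in\mathcal A(K)$ and $\delta=\|g-1\|_K\le1/8$. Then $g=hh^\#$ on $\T_K$ for some $h\in\mathcal A(K_+)$ with $\|h-1\|_{K_+}\le2\delta$.
\end{lemma}
\begin{proof}
Any segment from a point of $K_+$ to a point of $K_-$ meets $K$. Hence $\omega_K=\min(\omega_{K_+},\omega_{K_-})$. Let $\sigma(\g)$ be $1$, $1/2$ or $0$ according as $\omega_{K_+}(\g)$ is less than, equal to or greater than $\omega_{K_-}(\g)$. Since $\omega_{K_-}(\g)=\omega_{K_+}(-\g)$, we have $\sigma(\g)+\sigma(-\g)=1$. Define $(\Pi F)_\g=\sigma(\g)F_\g$. Then
$$\|\Pi F\|_{K_+}\le\|F\|_K,\qquad \Pi F+(\Pi F)^\#=F\ \text{ if }F=F^\# .$$
Also $\|a^\#\|_K=\|a\|_K\le\|a\|_{K_+}$. So the map $a\mapsto\Pi(g-1-aa^\#)$ sends the ball $\|a\|_{K_+}\le2\delta$ into itself, with Lipschitz constant at most $4\delta\le1/2$. Its fixed point satisfies $a+a^\#=g-1-aa^\#$. Take $h=1+a$.
\end{proof}

\begin{lemma}\label{L:extend}
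Let $K'\subset D$. Every solution $\Phi$ of (\ref{E:tight}) that is holomorphic near $\T_K$ is a uniform limit on $\T_K$ of solutions holomorphic near $\T_{K'}$.
\end{lemma}
\begin{proof}
Replace $K'$ by a small closed neighborhood and increase $c$ slightly. The assumptions still hold, and now it suffices to find solutions holomorphic in the interior of $\T_{K'}$. Choose a compact convex symmetric set $K''\subset D$ that contains $K$ in its interior, with $\Phi$ holomorphic near $\T_{K''}$. By analytic continuation from $\T$, we have $\Phi\Phi^\#=P$, $P\Phi=\Phi$ and $\Phi^\#P=\Phi^\#$ there.

Let $Z$ be the bundle over $\T_D$ whose fiber at $k$ consists of the pairs $V:\CC^l\to H$, $Y:H\to\CC^l$ with
$$P(k)V=V,\qquad YP(k)=Y,\qquad VY=P(k).$$
It is a holomorphic bundle associated with $\Ran P$, with homogeneous fiber $GL_l(\CC)/GL_{l-m}(\CC)$. The tube $\T_D$ is Stein. The set $\T_{K''}$ is holomorphically convex in it, since the exponentials $e^{-ik\cdot\g}$ separate it from outside points. The pair $(\Phi,\Phi^\#)$ is a holomorphic section of $Z$ near $\T_{K''}$. Its restriction to a slightly larger compact convex tube extends to a continuous global section, because $\T_D$ deformation retracts onto that tube. So there are holomorphic sections $(V,Y)$ over $\T_D$ arbitrarily close to $(\Phi,\Phi^\#)$ on $\T_{K''}$.

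Consider the $l\times l$ matrix function
$$g=YY^\#+(1-YV)(1-YV)^\# .$$
Clearly $g=g^\#$. Since $V(1-YV)=0$ and $VYY^\#=PY^\#=Y^\#$, we have
\begin{equation}\label{E:Vg}
Vg=Y^\# .
\end{equation}
For the pair $(\Phi,\Phi^\#)$ the same formula gives $g=1$, because $\Phi^\#\Phi$ is a $\#$-invariant idempotent. So $\|g-1\|_K$ is as small as we like, and Lemma \ref{L:split} gives $g=hh^\#$ with $h$ close to $1$ in $\mathcal A(K_+)$. Define
$$\Phi'=Vh\ \text{ on }\T_{K_+},\qquad\Phi'=(h^{-1}Y)^\#\ \text{ on }\T_{K_-}.$$
By (\ref{E:Vg}), the two formulas agree on $\T_K$. As $c>0$, the interiors of $K_+$ and $K_-$ cover the interior of $K'$. So $\Phi'$ is holomorphic in the interior of $\T_{K'}$. On $\T$ we have $\Phi'\Phi'^*=Vh\,h^{-1}Y=P$. Finally, $\Phi'=Vh$ is close to $\Phi$ on $\T_K$.
\end{proof}

By Lemma \ref{L:local}, there is a solution $\Phi^{(0)}$ holomorphic near $\T_{K_0}$ for a small cube $K_0$ centered at $0$. Choose compact convex symmetric polytopes $K_0\subset K_1\subset\dots\subset D$ whose interiors exhaust $D$. Each $K_j$ is the intersection of $K_{j+1}$ with finitely many slabs $\{|v\cdot y|\le c\}$. Removing these slabs one at a time and applying Lemma \ref{L:extend}, we get solutions $\Phi^{(j)}$, holomorphic near $\T_{K_j}$, with $\|\Phi^{(j+1)}-\Phi^{(j)}\|\le2^{-j}$ on $\T_{K_j}$. Their limit is a solution holomorphic in $\T_D$. This completes the proof of Theorem \ref{T:main}.

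The exact rate, with a power correction, is also inherited from the projector.

\begin{corollary}\label{C:end}
Let $d_l=\infty$ and $\omega(\g)=e^{|\g|_*}(1+|\g|)^s$, where $|\cdot|_*$ is any norm on $\RR^n$ and $s\ge0$. A $1$-tight frame with $l$ generators and $\sum\omega(\g)|w|_\g<\infty$ exists if and only if $\sum\omega(\g)\|P_\g\|<\infty$.
\end{corollary}
\begin{proof}
The series with $\sum\omega(\g)\|F_\g\|<\infty$ form a Banach algebra $\mathcal B$, on which $\#$ is an isometry. Necessity follows from $P=\Phi\Phi^\#$.

Let $P\in\mathcal B$, and let $T=T^\#$ be a partial sum of its Fourier series that is close to $P$ in $\mathcal B$. The binomial series defines
$$P'=\tfrac12+(T-\tfrac12)\big(1+4(T^2-T)\big)^{-1/2},$$
a family of orthogonal projectors close to $P$ in $\mathcal B$. Since $T^2-T$ is a trigonometric polynomial, the series also converges with the weight $e^{(1+\delta)|\g|_*}$ for some $\delta>0$. The Sz.-Nagy operator \cite[I.4.6, I.6.8]{Ka}
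$$U=\big(PP'+(1-P)(1-P')\big)\big(1-(P-P')^2\big)^{-1/2}$$
belongs to $\mathcal B$, is unitary on $\T$, and satisfies $UP'U^*=P$. So $P'$ defines an isomorphic bundle. The second statement of Theorem \ref{T:main}, applied to $P'$, gives a solution $\Phi'$ with $\|\Phi'_\g\|\le Ce^{-(1+\delta/2)|\g|_*}$. Take $\Phi=U\Phi'$.
\end{proof}

\section{Other base manifolds}\label{S:man}

Let $E$ be a smooth Hermitian bundle of rank $m$ over a closed $n$-manifold $M$. Say that a bounded measurable section has \textbf{decay $\alpha$} if, in every chart and local trivialization and after multiplication by any smooth cutoff, its Fourier transform is $O(|\xi|^{-\alpha})$. Question 2 of \cite{BTY1} asks how large $\alpha$ can be for a measurable orthonormal frame. Define $d_l$ as before, using the skeleta $X_j$ of a smooth triangulation. The case $l=m$ of the next theorem gives the critical value.

\begin{theorem}\label{T:man}
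Let $l\ge m$ and $d=d_l<\infty$. There are $l$ sections that form a $1$-tight frame in almost every fiber of $E$ and have decay $\alpha$ for every $\alpha<(n+d)/2$. There are no such sections with decay $\alpha>(n+d)/2$.
\end{theorem}
\begin{proof}
Realize $E$ isometrically as the range of a smooth orthogonal matrix projector $P$. We again look for solutions of (\ref{E:tight}).

\emph{Non-existence.} Let $\Phi$ have decay $\alpha>(n+d)/2$. Using a partition of unity and a frequency cutoff in each of finitely many charts, we get a smooth $\Phi^R$ with $\|\nabla\Phi^R\|=O(R)$ and
$$\|\Phi-\Phi^R\|_{L^2}^2=O(R^{n-2\alpha})=o(R^{-d}).$$
Take finitely many vector fields that span all tangent spaces. Let $g_y$ be the composition of their flows for times $y=(y_i)$ in a small ball. Each map $y\mapsto g_y(x)$ is a submersion, and it sends Lebesgue measure to a measure with density bounded uniformly in $x$. The argument of Section \ref{SS:lower}, with $g_y(X_d)$ in place of $y+X_d$, gives $\|\Phi-\Phi^R\|_{L^2}^2\ge cR^{-d}$. This is a contradiction.

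\emph{A singular frame.} Let $b_v(x)$ be the barycentric coordinates of $x$, and let $b_{(1)}\ge b_{(2)}\ge\dots$ be their decreasing rearrangement. The set $\Sigma=\{b_{(1)}=b_{(d+1)}\}$ is a polyhedron of dimension $n-d$. Replacing the $d+1$ largest coordinates by their mean shows that $\rho=\operatorname{dist}(\cdot,\Sigma)\le C(b_{(1)}-b_{(d+1)})$.

For $x\notin\Sigma$, let $r(x)\in X_{d-1}$ be the point with coordinates proportional to $(b_v-b_{(d+1)})_+$. Take a smooth solution near $X_{d-1}$, and transport its value at $r(x)$ to $x$ along the segment in the simplex. This gives a solution $\Phi_1$ on $M\setminus\Sigma$ with local Lipschitz constant $O(1/\rho)$.

Take a Whitney cover of $M\setminus\Sigma$ by balls $Q$, with centers $x_Q$, dyadic radii $t_Q$ comparable to $\delta\rho$, and cutoffs $\chi_Q$ as in Section \ref{S:power}. For small $\delta$,
$$\Phi_0=\mathcal N\Big(\sum\chi_Q\Phi_1(x_Q)\Big/\sum\chi_Q\Big)$$
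is well defined and satisfies the bounds of Lemma \ref{L:model}. Form $\Phi=e^{i\theta}\Phi_0$ and expand it as in (\ref{E:tele}). There are $O(t^{d-n})$ balls of radius $t$.

\emph{The signs.} As before, we treat one class at a time and each radius $t<1$ separately. For $s=1,2,\dots$ let $\mathcal F_s$ be the set of functions $ae^{i\lambda\phi}$, where $\phi$ is real, $a$ and $\phi$ lie in the unit ball of $C^s(M)$, and $0\le\lambda\le t^{-2}$. That unit ball has a uniform $\epsilon$-net whose cardinality has logarithm at most $C_s\epsilon^{-n/s}$ \cite{KT}. Hence $\mathcal F_s$ has a uniform $t^n$-net whose cardinality has logarithm at most $C_st^{-n(n+2)/s}$.

For $u\in\mathcal F_s$, the sum $\sum\ve_Q\int uF_Q$ over the balls of the given class and radius has $O(t^{d-n})$ terms, each of size $O(t^n)$. Take independent random signs. Apply Hoeffding's inequality and a union bound over the net, allowing failure probability $2^{-s-1}$ for each $s$. Passing from the net to $\mathcal F_s$ costs $O(t^{n+d})$. So there are signs for which
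\begin{equation}\label{E:net}
\Big\|\sum\ve_Q\int uF_Q\Big\|\le C_s\,t^{(n+d)/2-n(n+2)/(2s)}\qquad\text{for all $s$ and all }u\in\mathcal F_s .
\end{equation}

A localized Fourier transform of $\Phi$ at $\xi$ is a finite sum of entries of integrals $\int ae^{i|\xi|\phi}\Phi$. Here $a$ and $\phi$ are bounded in every $C^s$, and $|d\phi|\ge c$ on the support of $a$, uniformly in the direction of $\xi$. Fix $0<\epsilon<1/2$, take $s\ge n(n+2)/(2\epsilon)$, and let $|\xi|$ be large. For radii $t\le|\xi|^{\epsilon-1}$, a fixed multiple of $ae^{i|\xi|\phi}$ lies in $\mathcal F_s$. By (\ref{E:net}), these radii contribute $O(|\xi|^{-(1-\epsilon)((n+d)/2-\epsilon)})$ in total. For each larger radius, integration by parts gives $O(t^d(t|\xi|)^{-N})$ for every $N$, and the total is $O(|\xi|^{-\epsilon N})$. Since $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Conclusion}
\begin{enumerate}
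\item The best decay of a $1$-tight Wannier frame with $l$ generators is determined by $d_l$. It is exactly $|x|^{-(n+d_l)/2}$ when $d_l$ is finite, and it is the exponential rate of the spectral projector otherwise. In the first case nothing is gained by giving up tightness.
\item In the worst case, each additional generator improves the decay by one power of $|x|$, until $\lfloor n/2\rfloor$ additional generators make it exponential.
\item The number $d_l$ is given by Chern classes for $n\le4$, for a single band in any dimension, and for orthonormal bases when $n\le2m$. Remark \ref{R:five} shows that no formula in terms of Chern classes holds in general.
\item Only the analytic family $P(k)$ was used. The results therefore apply to elliptic systems, to periodic graph operators, and to magnetic operators with rational flux.
\item On a general manifold we find the critical exponent, but we do not decide whether it is attained in all charts simultaneously. On the torus, in the flat coordinates relevant to Wannier functions, it is attained.
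\end{enumerate}

\end{document}
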